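\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\claim}[2]{\medskip\noindent(#1) \emph{#2}\medskip}

\begin{document}

\title{A structure theorem for graphs with no long hole with an ear, and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C_k$ be the class of graphs that contain no induced cycle with a unique chord in which one side of the chord has at least $k$ interior nodes. Trotignon and Vu\v{s}kovi\'c described $\C_1$, and Pham and Trotignon described $\C_2$. We characterize $\C_k$ for every $k\geq 2$. The main step is a Menger-type theorem in which the separator is the closed neighborhood of one node.

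As a consequence, $\C_k$ can be recognized in polynomial time for every fixed~$k$. The case $k=3$ answers a question of Trotignon and Vu\v{s}kovi\'c. We also show that membership in $\C_1$ can be read off from three classical decomposition trees. This gives recognition and optimal coloring in time $\Oh(n+m)$ in place of $\Oh(nm)$, and answers another of their questions. Two of their detection problems remain open; we solve those two for cap-free inputs only.
\end{abstract}

\section{Motivation}
\label{s:motiv}

Graphs are finite and simple, and $n$ and $m$ denote the numbers of nodes and edges. If a cycle has a unique chord, then the ends of the chord cut the cycle into two \emph{sides}. As in~\cite{tv}, we write $\Pi_{H_{k|l}}$ for the following problem: does the input graph contain, as an induced subgraph, a cycle with a unique chord whose sides have at least $k$ and at least $l$ interior nodes? Let $\C_k$ be the class of graphs for which the answer to $\Pi_{H_{k|1}}$ is no. Then $\C_1\subset\C_2\subset\C_3\subset\cdots$.

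Trotignon and Vu\v{s}kovi\'c~\cite{tv} proved a structure theorem for $\C_1$. Pham and Trotignon~\cite{pt} combined it with the decomposition of cap-free graphs due to Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{cckv}, and obtained a structure theorem for $\C_2$. As far as we know, no larger value of $k$ has been treated. Our first motivation is to cover all values of $k$, which Theorem~\ref{th:structure} does. Like the earlier theorems, it is an equivalence. Unlike them, it has no list of simple basic graphs, and such a list is hardly to be expected. Indeed, $\C_3$ contains every graph with no stable set of size three, so even the maximum clique problem is NP-hard in $\C_3$~\cite{poljak}.

\medskip

A second motivation is the detection of induced subgraphs. In~\cite{tv} it is shown that $\Pi_{H_{1|1}}$ is polynomial and that $\Pi_{H_{3|3}}$ is NP-complete. The four problems in between, namely $\Pi_{H_{2|1}}$, $\Pi_{H_{3|1}}$, $\Pi_{H_{2|2}}$ and $\Pi_{H_{3|2}}$, are left open there. The first was solved in~\cite{pt}. We prove that $\Pi_{H_{k|1}}$ is polynomial for every $k$, which settles the second. So a lower bound on the length of just one side never makes the problem hard, however large the bound is. Our proof does not use the decomposition theorems of~\cite{cckv,pt,tv}. We were not able to settle $\Pi_{H_{2|2}}$ and $\Pi_{H_{3|2}}$ in general; see Section~\ref{s:open}.

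\medskip

A third motivation is the search for induced versions of Menger's theorem. Deciding whether two given nodes lie on a common hole is NP-complete, as shown by Bienstock~\cite{bienstock}, so no good exact characterization is expected for all graphs. Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{ahjkw}, and independently Georgakopoulos and Papasoglu~\cite{gp}, proved an approximate one: if two sets are not joined by two disjoint paths with no edges between them, then a ball of bounded radius separates them. In claw-free graphs, Bruhn and Saito~\cite{bs} obtained an exact theorem with clique separators. In our setting, Theorem~\ref{th:main} gives a ball of radius one. This is what an exact algorithm needs, because the center of such a ball lies on neither of the two paths and can be deleted.

\medskip

A fourth motivation is the running time for $\C_1$ itself. The recognition and coloring algorithms of~\cite{tv} take time $\Oh(nm)$, and that paper asks for a linear-time recognition algorithm. We give one, together with a linear-time coloring algorithm. This part does rely on the decomposition theorem of~\cite{tv}. What we add is that the cutsets need not be found one at a time.

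\section{The main theorems}
\label{s:main}

We follow the terminology of~\cite{tv}. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$. All \emph{paths} are chordless. A \emph{hole} is a chordless cycle of length at least four, and a \emph{square} is a hole of length four. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. We identify induced subgraphs with their node sets. If $D$ and $H$ are disjoint, the \emph{attachment} of $D$ over $H$ is the set of nodes of $H$ that have a neighbor in $D$.

An \emph{ear} of a hole $H$ is a path $Q$ of $G\sm H$ such that $H\cup Q$ induces a cycle whose unique chord is an edge of $H$. An ear may consist of a single node, and then $H\cup Q$ is a \emph{cap}. For $k\geq 2$, a graph is in $\C_k$ if and only if none of its holes of length at least $k+2$ has an ear.

Let $xy$ be an edge of $G$, and let $G-xy$ be the graph obtained by deleting this edge.
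\begin{itemize}
\item The edge $xy$ is \emph{sparse} if $x$ and $y$ have degree at most 3 and no common neighbor, and all other neighbors of $x$ and of $y$ have degree at most 2.
\item A \emph{bypass} of $xy$ is a path from $x$ to $y$ in $G-xy$.
\item A \emph{blocker} of $xy$ is a node $v\notin\{x,y\}$ such that every bypass has an interior node in $N[v]$.
\end{itemize}

The heart of the paper is the following theorem, proved in Section~\ref{s:proof}.

\begin{theorem}
\label{th:main}
Let $xy$ be a sparse edge of a graph $G$, and suppose that no hole through $x$ has an ear. If $xy$ has a bypass, then it has a blocker.
\end{theorem}

Some condition on the neighbors of $x$ and $y$ is needed. The Heawood graph is in $\C_1$, so it has no ears. Deleting two adjacent nodes $x,y$ from it leaves an 8-cycle with its four long diagonals subdivided once. Each edge of the 8-cycle lies on a bypass of length five, and for every $v\notin\{x,y\}$, the set $N[v]$ misses the interior of one of these eight bypasses.

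Sparse edges are obtained by deleting nodes. For $\ell\geq 2$, an \emph{$\ell$-frame} of $G$ is an induced tree $F$ made of an edge $xy$ and four disjoint paths on $\ell$ nodes each, called \emph{legs}. Two legs are joined by one end to $x$, and the other two to $y$. Let $G_F$ be obtained from $G$ by deleting every node outside $F$ that is adjacent to a non-leaf node of $F$. The edge $xy$ is sparse in $G_F$, and remains so when further nodes other than $x,y$ are deleted. We say that $F$ can be \emph{dismantled} if there are nodes $v_1,\dots,v_r$, where $r\geq 0$, such that:
\begin{itemize}
\item each $v_i$ is a blocker of $xy$ in $G_F\sm\{v_1,\dots,v_{i-1}\}$;
\item $xy$ has no bypass in $G_F\sm\{v_1,\dots,v_r\}$.
\end{itemize}

The next two theorems are proved in Section~\ref{s:structure}.

\begin{theorem}
\label{th:structure}
Let $k\geq 2$ and $\ell=\max(2,\lceil k/2\rceil)$. A graph $G$ is in $\C_k$ if and only if both of the following hold:
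\begin{itemize}
\item[\rm(i)] no hole of length at least $k+2$ has an ear on at most $2\ell$ nodes;
\item[\rm(ii)] every $\ell$-frame of $G$ can be dismantled.
\end{itemize}
Moreover, if $G\in\C_k$, then each $\ell$-frame is dismantled by deleting arbitrary blockers, one at a time, for as long as a bypass remains.
\end{theorem}

\begin{theorem}
\label{th:algo}
For every fixed $k$, the problem $\Pi_{H_{k|1}}$ can be solved in polynomial time. For $k\geq 3$, time $\Oh(n^{2k+6}(n+m))$ suffices.
\end{theorem}

For $\C_1$ we give an explicit description in Theorem~\ref{th:tree}, whose statement needs the definitions of Section~\ref{s:tree}. It has the following consequence, proved in Sections~\ref{s:tree} and~\ref{s:coloring}.

\begin{theorem}
\label{th:linear}
There is an $\Oh(n+m)$-time algorithm that decides whether a graph is in $\C_1$ and, if it is, colors it optimally.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}
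\label{s:proof}

All our ears come from the following observation.

\begin{lemma}
\label{l:ear}
Let $ab$ be an edge of a hole $H$. If some connected set $D$ disjoint from $H$ has attachment $\{a,b\}$ over $H$, then $H$ has an ear.
\end{lemma}

\begin{proof}
Take a shortest path in $D$ from a neighbor of $a$ to a neighbor of~$b$.
\end{proof}

We now prove the theorem. As in the classical argument that two nodes of a 2-connected graph lie on a cycle, we consider a cycle through $x$ that is as close to $y$ as possible.

Put $G^-=G-xy$. Paths, neighbors and distances are taken in $G^-$. Since $x$ and $y$ have no common neighbor, every bypass induces a hole of $G$ through~$x$. The sets to which we apply Lemma~\ref{l:ear} will contain neither $x$ nor $y$, so their attachments are the same in $G$ and in $G^-$.

\claim{1}{We may assume that $G^-$ has a hole through $x$. No such hole contains~$y$.}

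If all bypasses start with the same neighbor of $x$, then this neighbor is a blocker. Otherwise, the two neighbors of $x$ both lie on bypasses. They have degree 2, so they are not adjacent, and they are connected in $G^-\sm\{x\}$. A shortest path between them in $G^-\sm\{x\}$ forms a hole with $x$.

A hole of $G^-$ through both $x$ and $y$ consists of two bypasses. In $G$, the interior of one of them is an ear of the hole induced by the other, a contradiction. This proves~(1).

\medskip

Among the holes of $G^-$ through $x$, choose $C=xc_1\dots c_tx$ at minimum distance from $y$. Since $xy$ is sparse, we have:

\claim{2}{No node outside $C$ is adjacent to $x$, $c_1$ or $c_t$, and $y$ has no neighbor in~$C$.}

Let $R=r_1\dots r_h$, with $r_h=y$, be obtained from a shortest path from $C$ to $y$ by deleting its first node. So $r_1$ has a neighbor in $C$, and no other node of $R$ does.

\claim{3}{The node $r_1$ has exactly one neighbor in $C$.}

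Let $i$ be minimum such that $r_1$ is adjacent to $c_i$. Then $xc_1\dots c_ir_1\dots r_h$ is a bypass. If $r_1$ has a second neighbor in $C$, then by~(2) this neighbor lies in $D=\{c_{i+1},\dots,c_{t-1}\}$. The attachment of $D$ over the bypass is then $\{c_i,r_1\}$, and Lemma~\ref{l:ear} gives a contradiction. This proves~(3).

\medskip

Let $c_i$ be the neighbor of $r_1$ in $C$, so that $2\leq i\leq t-1$. We show that $c_i$ is a blocker. Suppose it is not, and put
\[
A=\{c_1,\dots,c_{i-2}\}\cup\{c_{i+2},\dots,c_t\}.
\]
Some bypass avoids $N[c_i]$. Its second node is in $A$ and its last node is in $R$, while there are no edges between $A$ and $R$. Hence there is a path $Z=z_1\dots z_q$, disjoint from $C\cup R\cup N[c_i]$, such that $z_1$ has a neighbor in $A$ and $z_q$ has a neighbor in $R$. Choose $Z$ as short as possible. Then:

\claim{4}{Only $z_1$ has neighbors in $A$, only $z_q$ has neighbors in $R$, and no node of $Z$ is adjacent to $c_i$.}

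Let $p$ be minimum such that $z_1$ is adjacent to $c_p$. Reversing $C$ if necessary, we may assume that $p\leq i-2$. By~(2), $p\geq 2$. Let $s$ be maximum such that $z_q$ is adjacent to $r_s$. By~(4),
\[
P=xc_1\dots c_p\,z_1\dots z_q\,r_s\dots r_h
\]
is a bypass. Put $L=\{c_{i+1},\dots,c_t\}$.

\claim{5}{Some node of $Z$ has a neighbor in $L$.}

Suppose not, and let $s'$ be minimum such that $z_q$ is adjacent to $r_{s'}$. Then
\[
xc_1\dots c_p\,z_1\dots z_q\,r_{s'}\dots r_1\,c_i\dots c_tx
\]
is a hole of $G^-$. It contains $r_1$, so it is closer to $y$ than $C$ is, a contradiction. This proves~(5).

\medskip

Let $j$ be minimum such that $z_j$ has a neighbor in $L$. In each of the three cases below, Lemma~\ref{l:ear} gives an ear of a hole through $x$, and this contradiction ends the proof.

\medskip
\noindent{\bf Case 1:} $j=q$.

The set $D=\{c_i,\dots,c_{t-1}\}\cup\{r_1,\dots,r_{s-1}\}$ is connected and disjoint from $P$. It contains a neighbor of $z_q$, by~(2). It contains a neighbor of $r_s$, namely $r_{s-1}$ if $s>1$ and $c_i$ if $s=1$. It contains no neighbor of $x,c_1,\dots,c_p$, since $p\leq i-2$. It contains no neighbor of $z_1,\dots,z_{q-1}$, by~(4) and the choice of $j$, and no neighbor of $r_{s+1},\dots,r_h$. So the attachment of $D$ over $P$ is $\{z_q,r_s\}$.

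\medskip
\noindent{\bf Case 2:} $1<j<q$.

By~(4), the only neighbor of $z_j$ in $L$ is $c_{i+1}$. Consider the bypass $P'=xc_t\dots c_ir_1\dots r_h$ and the set
\[
D=\{c_2,\dots,c_{i-1}\}\cup\{z_1,\dots,z_j\}.
\]
This set is connected because it contains $c_p$. As $j<q$, it has no neighbor in $R$. By the choice of $j$, its only neighbor in $L$ is $c_{i+1}$. It has no node adjacent to $x$, and $c_{i-1}$ is adjacent to $c_i$. So the attachment of $D$ over $P'$ is $\{c_i,c_{i+1}\}$.

\medskip
\noindent{\bf Case 3:} $j=1<q$.

Let $p'$ be maximum such that $z_1$ is adjacent to $c_{p'}$, so that $i+1\leq p'\leq t-1$. Then
\[
C'=xc_1\dots c_p\,z_1\,c_{p'}\dots c_tx
\]
is a hole of $G$. Put $M=\{c_{p+1},\dots,c_{p'}\}$ and $Q=z_2\dots z_q\,r_s\dots r_h$. If no node of $Q$ has a neighbor in $M$, then the attachment of $M$ over $P$ is $\{c_p,z_1\}$ and we are done.

So let $w$ be the first node of $Q$ with a neighbor in $M$, and let $Q'$ be the subpath of $Q$ from $z_2$ to $w$. By~(2), $w\neq y$, so $y\notin Q'$. The path $Q'$ has no neighbor in $A\cup\{x\}$, and this set includes $C'\sm\{z_1,c_{p'}\}$. Therefore, if $w$ is adjacent to $c_{p'}$, the attachment of $Q'$ over $C'$ is $\{z_1,c_{p'}\}$ and we are done.

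Otherwise, the attachment of $Q'$ over $C'$ is $\{z_1\}$, and $w$ has a neighbor in one of the sets
\[
M_1=\{c_{p+1},\dots,c_{i-1}\},\qquad M_2=\{c_i,\dots,c_{p'-1}\}.
\]
Since $p\leq i-2$ and $p'\geq i+1$, the only neighbor of $M_1$ in $C'\sm\{z_1\}$ is $c_p$, and the only neighbor of $M_2$ there is $c_{p'}$. So either $Q'\cup M_1$ is connected and has attachment $\{c_p,z_1\}$ over $C'$, or $Q'\cup M_2$ is connected and has attachment $\{z_1,c_{p'}\}$ over $C'$.

\medskip
This proves Theorem~\ref{th:main}. \qed

\section{Structure theorem and recognition}
\label{s:structure}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Suppose that $G\in\C_k$. Then (i) holds by definition. Let $F$ be an $\ell$-frame with central edge $xy$. In $G_F$, only the leaves of $F$ have neighbors outside $F$. So a hole of $G_F$ through $x$ contains $x$, two entire legs, and at least one node outside $F$. Its length is at least $2\ell+2\geq k+2$, and therefore it has no ear. It follows that Theorem~\ref{th:main} applies to every induced subgraph of $G_F$ that contains $x$ and $y$. As long as a bypass remains, there is a blocker to delete. This proves (ii) and the last sentence of the theorem.

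Conversely, suppose that $G\notin\C_k$ and that (i) holds. Then $G$ contains a cycle $K$ with a unique chord $xy$, whose longer side has at least $k$ interior nodes. By~(i), the shorter side has at least $2\ell+1$ interior nodes. The first $\ell$ and the last $\ell$ interior nodes of each side, together with $x$ and $y$, induce an $\ell$-frame $F$, and $K$ is contained in $G_F$.

Let $G'$ be any induced subgraph of $G_F$ that contains $K$. A node $v$ in the interior of one side of $K$ is not a blocker in $G'$, because the other side is a bypass whose interior avoids $N[v]$. Hence deleting blockers never deletes a node of $K$. So $F$ cannot be dismantled, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algo}]
The case $k=1$ is in~\cite{tv}, so let $k\geq 2$. We test the two conditions of Theorem~\ref{th:structure}.

For (i) we adapt the standard test for a long hole (see for instance~\cite{cs}). Enumerate all choices of:
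\begin{itemize}
\item a chordless cycle $C_0$ on at most $2\ell+2$ nodes (possibly a triangle), with an edge $ab$;
\item a path $ap_1\dots p_{k-1}$ such that $p_1,\dots,p_{k-1}$ lie outside $C_0$ and have no neighbor in $C_0\sm\{a\}$.
\end{itemize}
For each choice, delete the nodes of $(C_0\sm\{b\})\cup\{p_1,\dots,p_{k-2}\}$ and all their neighbors, except for $p_{k-1}$ and $b$. Then look for a path from $p_{k-1}$ to $b$. Such a path has an interior node, so together with $a,p_1,\dots,p_{k-2}$ it forms a hole of length at least $k+2$, and $C_0\sm\{a,b\}$ is an ear of this hole. Conversely, every violation of (i) is found for some choice. As $k\leq 2\ell$, there are $\Oh(n^{4\ell+1})$ choices, and each takes time $\Oh(n+m)$.

For (ii), enumerate the $\Oh(n^{4\ell+2})$ frames. For each frame $F$, delete blockers from $G_F$ until no bypass remains or no blocker exists. If a bypass remains for some $F$, then $G\notin\C_k$ by the last sentence of Theorem~\ref{th:structure}. Otherwise, (ii) holds. Testing whether a node is a blocker is a connectivity test, so each frame takes time $\Oh(n^2(n+m))$.

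The total time is $\Oh(n^{4\ell+4}(n+m))$, and $4\ell+4\leq 2k+6$ when $k\geq 3$.
\end{proof}

It is essential that $k$ is fixed. Given a graph on $n$ nodes, subdivide every edge once, and then, for every edge of the result, add a new node adjacent to its two ends. The new graph is outside $\C_{2n-2}$ exactly when the original graph is Hamiltonian. So the problem is NP-complete when $k$ is part of the input.

In a cap-free graph every ear has at least two nodes. Hence:

\begin{corollary}
\label{c:capfree}
For every fixed $k\geq 2$, the problem $\Pi_{H_{k|2}}$ can be solved in polynomial time on cap-free graphs, and in particular on triangle-free graphs.
\end{corollary}

\section{Decomposition trees for $\C_1$}
\label{s:tree}

We start with what we need from~\cite{tv}. A \emph{1-cutset} is a node whose deletion disconnects the graph. A \emph{1-join} is a partition $(X,Y)$ of the nodes with $|X|,|Y|\geq 2$ such that the edges between $X$ and $Y$ are exactly all the edges between two nonempty sets $A\subseteq X$ and $B\subseteq Y$. A \emph{proper 2-cutset} is a pair of non-adjacent nodes $a,b$ of degree at least 3 such that the other nodes can be partitioned into two sets of size at least 2, with no edges between them, each containing the interior of an $ab$-path.

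\begin{theorem}[Trotignon and Vu\v{s}kovi\'c {\cite[Theorems 2.2--2.4 and Lemma 3.2]{tv}}]
\label{th:tv}
The Petersen graph and the Heawood graph are in $\C_1$. If $G\in\C_1$ is connected and has no 1-cutset, then the following hold.
\begin{itemize}
\item[\rm(a)] If $G$ contains a triangle, then $G$ is a clique.
\item[\rm(b)] If $G$ contains a square, then $G$ has a 1-join.
\item[\rm(c)] If $G$ is square-free and has no proper 2-cutset, then $G$ is a clique, a hole, a bipartite graph in which all nodes on one side have degree 2, or an induced subgraph of the Petersen graph or the Heawood graph.
\item[\rm(d)] If $G\sm\{a,b\}$ is disconnected, then $a$ and $b$ are not adjacent.
\end{itemize}
\end{theorem}

We use three classical decompositions. Each has total size $\Oh(n+m)$ and can be computed in time $\Oh(n+m)$.

\begin{description}
\item[Blocks] (see~\cite{tarjan}). A \emph{block} is a maximal connected subgraph with no 1-cutset.

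\item[Split decomposition] (see~\cite{cunningham,dahlhaus,cmr}). A graph with a 1-join is the \emph{composition} of two smaller graphs: $G[X]$ with a \emph{marker} node adjacent to all of $A$, and $G[Y]$ with a marker adjacent to all of $B$. Both are isomorphic to induced subgraphs of $G$. A connected graph on at least three nodes is obtained by such compositions, along a tree, from \emph{factors} on at least three nodes. Each factor is a clique, a star or a prime graph. Here \emph{prime} means connected, with at least four nodes and no 1-join. A prime graph is 2-connected and is not a clique.

\item[Triconnected components] (see~\cite{ht,gm}). A 2-connected graph $G$ is represented by a tree of multigraphs, called \emph{skeletons}, whose nodes are nodes of $G$. Each skeleton is a cycle, a bond (two nodes joined by at least three edges), or a simple 3-connected graph. Each edge of $G$ is a \emph{real} edge of exactly one skeleton. The other edges of the skeletons are \emph{virtual}. Each edge of the tree corresponds to a virtual edge $ab$ that is present in the two skeletons it joins. The two sides of this tree edge have only $a$ and $b$ in common, and each has at least one other node.
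\end{description}

A \emph{piece} of a 2-connected graph is a skeleton with every virtual edge subdivided once. A piece is \emph{basic} if it is a hole, or has no real edge, or is an induced subgraph of the Petersen graph or the Heawood graph.

\begin{theorem}
\label{th:tree}
A graph is in $\C_1$ if and only if each of its blocks $B$ is either a clique or has the following property: every factor of the split decomposition of $B$ is a star, or a prime graph all of whose pieces are basic.
\end{theorem}

Let $\T$ be the class of triangle-free graphs in $\C_1$. The theorem rests on two lemmas. The first is a variant of Lemma~4.1 in~\cite{tv}.

\begin{lemma}
\label{l:glue}
A composition of two graphs of $\T$ is in $\T$. A 2-connected graph whose pieces are all basic is in $\T$.
\end{lemma}

\begin{proof}
Consider a composition, with $X,Y,A,B$ as above. The sets $A$ and $B$ are stable, since each is the neighborhood of a marker. So there is no triangle. Suppose that $K$ is a cycle with a unique chord, and put $\alpha=|K\cap A|$ and $\beta=|K\cap B|$. If $\min(\alpha,\beta)\leq 1$, then $K$ has at most one node in one of $X,Y$. So one of the two smaller graphs contains $K$, with its marker playing the role of that node, a contradiction. Hence $\alpha,\beta\geq 2$. Of the $\alpha\beta$ edges between $K\cap A$ and $K\cap B$, the number that are edges of the cycle is even and at most $2\min(\alpha,\beta)$. So $K$ is a square or has at least two chords, again a contradiction.

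For the second statement, note that basic pieces are in $\T$. In particular, a piece with no real edge is bipartite and has no edge joining two nodes of degree at least 3. The graph is rebuilt from its pieces by repeating the following step. Take two graphs that share exactly the nodes $a$ and $b$, each having a node of degree 2 adjacent to $a$ and $b$. Delete these two nodes and take the union. If the two graphs are in $\T$, then $a$ and $b$ are non-adjacent in both, and the union is triangle-free. A cycle with a unique chord that lies in neither graph passes through $a$ and $b$, and its chord lies in one of the two graphs. Replacing the other part of the cycle by the deleted node gives a cycle with a unique chord in that graph, a contradiction.
\end{proof}

\begin{lemma}
\label{l:prime}
Every piece of a prime graph $G\in\C_1$ is basic.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:tv}(a) and~(b), $G$ is triangle-free and square-free. By~(d), the ends of a virtual edge are non-adjacent in $G$. In particular, a bond has no real edge. Let $H$ be a piece with skeleton $S$. If $S$ is a cycle, then $H$ is a hole. So we may assume that $S$ is 3-connected and has a real edge.

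\claim{1}{$H\in\T$.}

Since $G$ is 2-connected, for each virtual edge $ab$ of $S$ there is an $ab$-path on the other side of the corresponding tree edge. These paths and the real edges of $S$ form an induced subgraph of $G$. It is obtained from $H$ by subdividing edges that have an end of degree 2. Such edges are never chords, so a cycle with a unique chord in $H$ would give one in $G$. A triangle of $H$ would be a triangle of $G$, or would contain the two ends of a virtual edge. Both are impossible. This proves~(1).

\claim{2}{$H$ is square-free.}

We argue as in Lemma~5.2 of~\cite{tv}. As $G$ is square-free, a square of $H$ has the form $cazbc$, where $c$ subdivides a virtual edge $ab$. Since $S$ is simple, every common neighbor of $a$ and $b$ other than $c$ is a node of $S$, joined to them by real edges. So $z$ has degree at least 3. Moreover, $a$ and $b$ have no common neighbor besides $c$ and $z$, for otherwise $G$ contains a square.

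Since $H\sm\{z\}$ is connected, $H\sm\{a,b,c,z\}$ contains a path from a neighbor of $z$ to a neighbor of $a$ or $b$. Let $Q$ be a shortest one. Its last node is adjacent to exactly one of $a$ and $b$, say to $a$. Then $Q\cup\{a,c,b,z\}$ is a cycle with unique chord $az$, contrary to~(1). This proves~(2).

\medskip

Since $S$ is simple and 3-connected, $H$ has no 1-cutset. For the same reason, deleting two nodes of $S$ from $H$ leaves a connected graph and at most one further isolated node. So $H$ has no proper 2-cutset, and Theorem~\ref{th:tv}(c) applies. The graph $H$ is triangle-free, and a real edge joins two nodes of degree at least 3. This excludes the first three outcomes, so $H$ is an induced subgraph of the Petersen graph or the Heawood graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
A cycle lies within one block, so a graph is in $\C_1$ if and only if all its blocks are. Cliques are in $\C_1$. Let $B$ be a block that is not a clique. If $B\in\C_1$, then $B\in\T$ by Theorem~\ref{th:tv}(a). So all its factors are in $\T$. None of them is a clique, and the prime ones have basic pieces by Lemma~\ref{l:prime}. Conversely, if $B$ has the stated property, then $B\in\T$ by Lemma~\ref{l:glue}, since stars are in~$\T$.
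\end{proof}

The recognition part of Theorem~\ref{th:linear} follows. Compute the blocks, and recognize those that are cliques by counting edges. Compute the split decomposition of each other block, and then the triconnected components of each prime factor. A piece that has a real edge and is not a hole is rejected if it has more than 14 nodes, and is otherwise tested in constant time. Each of the three levels has total size $\Oh(n+m)$, so the algorithm runs in time $\Oh(n+m)$.

\section{Coloring}
\label{s:coloring}

For a node $v$ of a graph, a \emph{$v$-coloring} is a proper 3-coloring in which all neighbors of $v$ have the same color. This is one of the five types of constraint used for coloring in~\cite[Section~6]{tv}. With Theorem~\ref{th:tree} at hand, it is the only one needed.

\begin{lemma}
\label{l:vcol}
Let $G$ be a 2-connected graph whose pieces are all basic, and let $v$ be a node of $G$. A $v$-coloring of $G$ exists and can be found in linear time.
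\end{lemma}

\begin{proof}
First, a basic piece $H$ has an $a$-coloring for each of its nodes $a$, and one can be found in linear time. If $H$ is bipartite, take a 2-coloring. This covers pieces with no real edge and subgraphs of the Heawood graph. If $H$ is a hole, give the two neighbors of $a$ the same color and extend greedily. In the Petersen graph, $N(a)$ is stable, and deleting it leaves a 6-cycle and an isolated node, which can be colored with the other two colors.

Root the tree of pieces at a piece that contains $v$, and give this piece a $v$-coloring. Then proceed downwards. Let $H$ be a piece whose parent is colored, and let $ab$ be the virtual edge they share, named so that $a=v$ if $v\in\{a,b\}$. Let $\gamma$ be the color of the node that subdivides $ab$ in the parent. The parent gives $a$ and $b$ colors different from $\gamma$.

Take an $a$-coloring of $H$. The node that subdivides $ab$ in $H$ lies in $N(a)$ and is adjacent to $b$, so the color of $b$ differs from the color of $N(a)$. Permute the colors so that $N(a)$ has color $\gamma$ and $b$ has its color from the parent. Then give $a$ its color from the parent. The coloring of $H$ remains proper.

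The colorings of the pieces agree on common nodes, so they define a proper coloring of $G$. The pieces containing $v$ form a subtree, and in all of them the neighbors of $v$ have the same color as in the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
Recognition was dealt with in Section~\ref{s:tree}, so let $G\in\C_1$. Optimal colorings of the blocks can be combined along the block tree by exchanging two colors in each block. It therefore suffices to color each block $B$ optimally. This is easy when $B$ is a clique or is bipartite. Otherwise, any 3-coloring of $B$ is optimal.

By Theorem~\ref{th:tree} and Lemma~\ref{l:vcol}, every factor of $B$ has a $v$-coloring for each of its nodes $v$, computable in linear time. Root the tree of factors, 3-color the root, and proceed downwards. Suppose that a factor is to be composed with its parent through the marker $v$ of the factor and the marker $u$ of the parent. Give the factor a $v$-coloring in which $N(v)$ has the color of~$u$. The composition replaces $u$ by the nodes of $N(v)$, which have the same color as $u$, so the coloring stays proper. The total time is $\Oh(n+m)$.
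\end{proof}

\section{The problems $\Pi_{H_{k|2}}$}
\label{s:open}

Our results fall short of a full classification of the problems $\Pi_{H_{k|l}}$. For $k\geq 2$, the complexity of $\Pi_{H_{k|2}}$ on general graphs remains open. In particular, this is so for the problems $\Pi_{H_{2|2}}$ and $\Pi_{H_{3|2}}$ of~\cite{tv}. Corollary~\ref{c:capfree} settles them only for cap-free inputs.

Does Theorem~\ref{th:main} remain true if we assume only that no hole through $x$ has an ear on at least two nodes? If so, the algorithm of Section~\ref{s:structure}, with one-node ears ignored in the test of~(i), solves $\Pi_{H_{k|2}}$ for every fixed $k\geq 2$. Our proof does not give this, because the ear provided by Lemma~\ref{l:ear} may be a single node. The main obstacle is in Case~3, where $z_1$ could then be adjacent to both ends of an edge on each side of $c_i$.

\end{document}
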